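\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\eps{{\varepsilon}}
\newcommand{\tgk}{$(T_{Schur},G,K)$}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\flo}[1]{\lfloor #1\rfloor}

\begin{document}

\title{A short proof of property \tgk\ for a non-cocompact lattice
in $Sp_4$ over a local field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B.~Liao proved that, for $q$ odd, the lattice $Sp_4(\F_q[\pi^{-1}])$ and its
upper unipotent subgroup have property \tgk, which obstructs the known
approaches to the Baum--Connes conjecture without coefficients for this lattice.
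We give a short self-contained proof of this theorem, including its quantitative
form. No Fourier analysis and no representation theory of the Heisenberg group
are needed. Each of the two underlying estimates follows from the identity
$\|f\|^2=\|f^*f\|$ and a Euclidean division of polynomials.
\end{abstract}

\section{Introduction}

The Baum--Connes conjecture with coefficients was disproved by N.~Higson,
V.~Lafforgue and G.~Skandalis \cite{hls}. For higher rank groups, Lafforgue
identified obstacles to the available methods of proof: strong property $(T)$
\cite{laf-duke} and property $(T_{Schur})$ \cite{laf-ncg}. Following
U.~Haagerup \cite{haag}, he also studied spherical functions on $SL_3$ and
$Sp_4$ through the multipliers that they define on a Borel subgroup or on its
unipotent radical \cite{laf-jncg}. B.~Liao \cite{liao} then defined property
\tgk, showed that it obstructs these methods even for the conjecture without
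coefficients, and established it for a lattice in $Sp_4$, as had been announced
in \cite{laf-notes}. The purpose of this article is to give a simpler proof of
the last result.

Let us recall the definition and the statement.

Let $G$ be a locally compact group, $K$ a compact subgroup and $H$ an infinite
discrete subgroup. Given a continuous length function $\ell$ on $G$, put
$B_n=\{g\in G:\ell(g)\leq n\}$. For $c\in C(G)$, let
$$M_n(c)=\sup\big\{\|cf\|_{C^*_r(H)}:\ f\in\C H,\
\mathrm{supp}\,f\subset B_n,\ \|f\|_{C^*_r(H)}\leq 1\big\},$$
where $cf$ is the pointwise (Schur) product. This number is written
$\|\mathrm{Schur}_c|_{C(H\cap B_n)}\|$ in \cite{liao}.

\begin{defi}\label{def} {\rm (Definition~1.1 in \cite{liao})}
The group $H$ has property \tgk\ if one can attach to every continuous length
function $\ell$ on $G$ a number $s_0>0$, and to every $s\in[0,s_0)$ a function
$\phi\in C_0(G)$, with the following property. Whenever $C>0$ and a
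$K$-biinvariant function $c\in C(G)$ satisfy
\begin{equation}\label{schur}
M_n(c)\leq Ce^{sn},\quad\forall n\in\N,
\end{equation}
there is $c_\infty\in\C$ such that $|c(g)-c_\infty|\leq C\phi(g)$ for all
$g\in G$.
\end{defi}

From now on $q$ is an odd prime power, and
$$G=Sp_4(\F_q((\pi))),\qquad K=Sp_4(\F_q[[\pi]]),\qquad
\Gamma=Sp_4(\F_q[\pi^{-1}]).$$
It is classical that $\Gamma$ is a non-cocompact lattice in $G$. We write $H$
for the group of upper triangular unipotent matrices in $\Gamma$.

\begin{thm}\label{main} {\rm (Theorem~1.2 in \cite{liao})}
Both $H$ and $\Gamma$ have property \tgk.
\end{thm}

\noindent{\bf Remark.} It is enough to treat $H$. The inclusion
$\C H\subset\C\Gamma$ is isometric for the reduced norms, because
$\ell^2(\Gamma)$ is a multiple of $\ell^2(H)$ as a representation of $H$. So
condition \eqref{schur} for $\Gamma$ implies the same condition for $H$.

\medskip

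There are two proofs in \cite{liao}. Both reduce the theorem, by a zig-zag in
the Weyl chamber, to two inequalities comparing the values of $c$ on different
double cosets, and most of the work lies in these inequalities. The first proof
derives them from Lemma~4.9 of \cite{lds}, applied to discretized versions of
matrices from \cite{laf-jncg}. The second one uses Gauss sums for one
inequality. For the other, it expresses the reduced norm of a discrete
Heisenberg group through a family of infinite-dimensional representations, and
analyses the resulting matrices. Both methods are used again in \cite{liao-ap}.

We keep the zig-zag and the two inequalities, and replace all the harmonic
analysis by one observation (Lemma~\ref{square}). Let $X,X'$ be independent
copies of a random element of $H$, and let $\zeta\in H$. If the law of
$X^{-1}X'$ is almost invariant under $\zeta$, then $c(X)$ and $c(X\zeta)$ have
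almost the same mean. In our two examples, $\zeta$ shifts the upper right entry
of a matrix by a polynomial $w$. Once the other entries of $X^{-1}X'$ are fixed,
its upper right entry is an affine function of the remaining random parameters.
A Euclidean division then shows that, with high probability, adding $w$ amounts
to translating these parameters, which does not change their law.

The random elements are taken from earlier work. The first is Lafforgue's
\cite{laf-notes}, as presented in Section~4 of \cite{liao}. The second is a
slight variant of the one built by Liao in the same section, including his use
of the $(2,3)$ entry to adjust a parity. Squaring an average and fixing the
differences is Weyl's differencing \cite{weyl}, which appears in Lemma~4.3 of
\cite{liao} for scalar Gauss sums. Our contribution is to apply it directly in
the group algebra, where it handles the abelian and the Heisenberg case alike.
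Averages on nilpotent subgroups are also estimated without Fourier analysis, for
a different purpose, in \cite{opp,dlds}.

The complete proof is in Section~2. Apart from basic properties of the reduced
$C^*$-norm, it takes for granted only the Cartan decomposition of $G$.

\section{Proof of Theorem~\ref{main}}

We first fix the notation. The symplectic form is given by the matrix
$$J=\begin{pmatrix}0&0&0&1\\0&0&1&0\\0&-1&0&0\\-1&0&0&0\end{pmatrix}.$$
Put $t=\pi^{-1}$ and $R=\F_q[t]$, with the convention $\deg 0=-\infty$. The
absolute value of $\F_q((\pi))$ is normalized by $|x|=q^{\deg x}$ for $x\in R$.
Let $R_m$ be the additive group of polynomials of degree $<m$; it has $q^m$
elements. The polynomial part of a Laurent series $x$ is denoted by $[x]$. Thus
$[\cdot]$ is additive, and $[x/t^i]$ is the quotient of $x\in R$ by $t^i$.

The Cartan decomposition says that $G$ is the disjoint union of the double cosets
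$KD(i,j)K$, where
$$D(i,j)=\mathrm{diag}(t^i,t^j,t^{-j},t^{-i}),\qquad
(i,j)\in\Lambda=\{(i,j)\in\N^2:i\geq j\geq0\}.$$
Let $\|g\|$ be the largest absolute value of an entry of $g$, and
$\|\wedge^2g\|$ that of a $2\times2$ minor. Both are $K$-biinvariant, so
\begin{equation}\label{cartan}
\|g\|=q^i\quad\mbox{and}\quad\|\wedge^2g\|=q^{i+j}
\qquad\mbox{for }g\in KD(i,j)K.
\end{equation}
We say that such a $g$ has \emph{type} $(i,j)$ and \emph{length} $\ell(g)=i+j$.
In this section $B_n$ and $M_n(c)$ refer to this length function and to the
group $H$. If $c$ is $K$-biinvariant, we abbreviate $c(D(i,j))$ to $c(i,j)$.

We will prove Theorem~\ref{main} in the following quantitative form.

\begin{thm}\label{quant}
Let $s_0=\frac{\log q}{4}$, let $s\in[0,s_0)$ and put $\theta=e^{s-s_0}<1$. If
$c\in C(G)$ is $K$-biinvariant and $M_n(c)\leq Ce^{sn}$ for all $n\in\N$, then
there is $c_\infty\in\C$ such that
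$$|c(g)-c_\infty|\leq\frac{5q^3}{1-\theta}\,C\,\theta^{\ell(g)},
\quad\forall g\in G.$$
\end{thm}

\noindent{\bf Remark.} For $s<\frac{\log q}{6}$ we have $\theta<q^{-1/12}$, so
the constant is bounded in terms of $q$ alone, and Theorem~3.1 of \cite{liao}
follows. The larger range $s<\frac{\log q}{4}$ is the one that results from the
second proof in \cite{liao}.

\medskip

\noindent{\bf Proof of Theorem~\ref{main} by Theorem~\ref{quant}:}
Let $\ell'$ be a continuous length function on $G$. It is bounded on $K$, and
$D(i,j)=D(1,0)^{i-j}D(1,1)^j$. Hence $\ell'\leq\kappa(\ell+1)$ for some integer
$\kappa\geq1$, and $B_n$ lies in the $\ell'$-ball of radius $\kappa(n+1)$.
Suppose that $c$ satisfies \eqref{schur} for $\ell'$, with an exponent
$s'\in[0,s_0/\kappa)$, and put $s=\kappa s'$. Then $M_n(c)\leq(Ce^s)e^{sn}$. So
Theorem~\ref{quant} gives the conclusion of Definition~\ref{def} with
$$\phi(g)=\frac{5q^3e^s}{1-\theta}\,\theta^{\ell(g)}.$$
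This function lies in $C_0(G)$, since $K$ is open and the balls $B_n$ are
compact. \qed

\medskip

The two inequalities below are those of Proposition~4.1 in \cite{liao}, except
that the second one allows steps of any size.

\begin{prop}\label{estimates}
Let $c\in C(G)$ be $K$-biinvariant and let $(i,j)\in\Lambda$. If $j<i$, then
\begin{equation}\label{first}
|c(i,j)-c(i,j+1)|\leq 2q^{-(i-j)/2}M_{i+j+1}(c).
\end{equation}
If $(i',j')\in\Lambda$ satisfies $i'+j'=i+j$ and $j'\geq j\geq1$, then
\begin{equation}\label{second}
|c(i,j)-c(i',j')|\leq 2q^{2-j}M_{i+j}(c).
\end{equation}
In all cases $|c(i,j)|\leq M_{i+j}(c)$.
\end{prop}

\noindent{\bf Proof of Theorem~\ref{quant} by Proposition~\ref{estimates}:}
For $p=(i,j)\in\Lambda$ of length $n=i+j\geq4$, put
$$k=\min(j,\flo{n/4}),\qquad Tp=(n-k,k+1)\in\Lambda.$$
The point $Tp$ has length $n+1$, and we reach it from $p$ through $(n-k,k)$. The
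first step is either trivial or has $k=\flo{n/4}\geq1$, in which case
\eqref{second} applies. For the second step we use \eqref{first} and
$n-2k\geq n/2$. Since $e^s<q^{1/4}$, we get
$$|c(p)-c(Tp)|\leq 2q^{3-n/4}Ce^{sn}+2q^{-n/4}Ce^{s(n+1)}
\leq 4q^3C\theta^n.$$
Therefore $c(T^rp)$ converges as $r\to\infty$, and its limit is within
$4q^3C\theta^n/(1-\theta)$ of $c(p)$.

As long as $j<\flo{n/4}$, the map $T$ fixes $i$ and increases $j$ by $1$. So
every orbit enters the region $j\geq\flo{n/4}$. This region is stable under $T$,
and on it $Tp$ depends only on $n$. Hence any two orbits merge, and the limit is
a number $c_\infty$ independent of $p$. This proves the theorem for lengths
$n\geq4$. If $p$ has length $n<4$, it suffices to add that
$$|c(p)-c(4,0)|\leq2M_4(c)\leq2qC\theta^4\leq q^3C\theta^n.$$
\qed

\medskip

The proof of Proposition~\ref{estimates} uses two lemmas. The first one contains
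all the analysis.

\begin{lem}\label{square}
Let $X,X'$ be independent random elements of $H$ with the same finitely
supported law, and let $\zeta\in H$. Suppose that $X$ and $X\zeta$ take their
values in $B_n$. Suppose also that there is an event $A$, with
$\PP(A)\geq1-\delta$, such that
\begin{equation}\label{invariance}
\PP(A\mbox{ and }X^{-1}X'=h)=\PP(A\mbox{ and }X^{-1}X'\zeta=h),
\quad\forall h\in H.
\end{equation}
Then for every $c\in C(G)$,
$$|\E\,c(X)-\E\,c(X\zeta)|\leq2\sqrt\delta\,M_n(c).$$
\end{lem}

\noindent{\bf Proof.}
Let $\mu\in\C H$ be the law of $X$, let $e_\zeta\in\C H$ be the point mass at
$\zeta$, and let $f=\mu(1-e_\zeta)$, products being convolutions. The law of
$X^{-1}X'$ is $\mu^*\mu$. Write it as $\nu+\nu'$, where $\nu(h)$ is the left-hand
side of \eqref{invariance}. Then $\nu(1-e_\zeta)=0$ and
$\|\nu'\|_{\ell^1}\leq\delta$, so
$$\|f\|_{C^*_r(H)}^2=\|f^*f\|_{C^*_r(H)}
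=\|(1-e_\zeta)^*\,\nu'\,(1-e_\zeta)\|_{C^*_r(H)}\leq4\delta.$$

The group $H$ is the increasing union of the finite subgroups
$$\{g\in H:\deg g_{kl}\leq N(l-k)\mbox{ for all }k<l\},\qquad N\in\N.$$
The indicator function of one of them that contains the support of $f$ is an
eigenvector for convolution by the pointwise product $cf$, with eigenvalue
$\sum_hc(h)f(h)$. As $f$ is supported in $B_n$, we obtain
$$|\E\,c(X)-\E\,c(X\zeta)|=\Big|\sum_{h\in H}c(h)f(h)\Big|
\leq\|cf\|_{C^*_r(H)}\leq2\sqrt\delta\,M_n(c).$$
\qed

\medskip

The elements of $H$ are the matrices
$$u_b(a,x,z)=\begin{pmatrix}1&a&x&z\\&1&b&y\\&&1&-a\\&&&1\end{pmatrix},
\qquad a,b,x,z\in R,\quad y=x-ab.$$
Matrix multiplication gives
\begin{equation}\label{law}
u_b(a,x,z)^{-1}\,u_b(a+\alpha,x+\xi,z+\eta)
=u_0(\alpha,\xi,\eta+x\alpha-a\xi).
\end{equation}
In particular, right multiplication by $\zeta_w=u_0(0,0,w)$ adds $w$ to $z$ and
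leaves the other entries unchanged.

\begin{lem}\label{type}
The type $(i,j)$ of $u_b(a,x,z)$ is given by
\begin{align*}
i&=\max(0,\deg a,\deg b,\deg x,\deg y,\deg z),\\
i+j&=\max\big(i,\deg(a^2),\deg(ax),\deg(ay),\deg(xy-bz)\big).
\end{align*}
\end{lem}

\noindent{\bf Proof.}
We use \eqref{cartan}, from which the first formula is immediate. A $2\times2$
minor that involves the first column or the last row is $0$ or an entry of the
matrix. The other nine minors are
$$-y,\quad ay-z,\quad xy-bz,\quad a,\quad -a^2,\quad -ax-z,\quad
1,\quad -a,\quad -x.$$
All entries, and $z$ in particular, have degree at most $i\leq i+j$. The second
formula follows. \qed

\medskip

\noindent{\bf Proof of the first inequality in Proposition~\ref{estimates}:}
Let $x$ be uniformly distributed in $R_{i+1}$, and for $0\leq k\leq i$ put
$$X_k=u_{t^i}\big(0,\ x,\ [x^2/t^i]+t^k\big).$$
The largest degree of an entry is $i$, and
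$$xy-bz=\big(x^2-t^i[x^2/t^i]\big)-t^{i+k}$$
has degree $i+k$, since the term in parentheses has degree $<i$. By
Lemma~\ref{type}, $X_k$ always has type $(i,k)$. In particular every double coset
meets $H$, and taking for $f$ a point mass in the definition of $M_n(c)$ gives
the last assertion of the proposition.

Now let $j<i$, $X=X_j$ and $w=t^{j+1}-t^j$, so that $X\zeta_w=X_{j+1}$. An
independent copy $X'$ of $X$ is obtained by replacing $x$ with $x+\xi$, where
$\xi$ is uniform in $R_{i+1}$ and independent of $x$. By \eqref{law},
$$X^{-1}X'=u_0\big(0,\ \xi,\ [\xi^2/t^i]+[2\xi x/t^i]\big).$$
Let $A$ be the event $\deg\xi>j$. Its complement has probability $q^{j-i}$. Fix
$\xi$ with $\deg\xi>j$. Since $q$ is odd, we can divide $t^iw$ by $2\xi$:
$$t^iw=2\xi x_0+r,\qquad\deg x_0\leq i,\qquad\deg r<\deg\xi\leq i.$$
Then $[2\xi x_0/t^i]=w$. So the substitution $x\mapsto x+x_0$, which preserves
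the uniform law on $R_{i+1}$, turns $X^{-1}X'$ into $X^{-1}X'\zeta_w$. Summing
over these $\xi$ gives \eqref{invariance}, and Lemma~\ref{square} with
$\delta=q^{j-i}$ gives \eqref{first}. \qed

\medskip

\noindent{\bf Proof of the second inequality in Proposition~\ref{estimates}:}
Write $n=i+j=2m+\eps$ with $\eps\in\{0,1\}$, and note that
$m+\eps\leq i'\leq i<n$. Let $a,x,z$ be independent and uniform in $R_m$, and for
$m+\eps\leq k<n$ put
$$X_k=u_{t^\eps}\big(t^m+a,\ x,\ t^k+z\big).$$
The five entries that Lemma~\ref{type} calls $a,b,x,y,z$ have degrees
$$m,\qquad\eps,\qquad{<m},\qquad m+\eps,\qquad k$$
respectively. The first maximum in that lemma is therefore $k$. The second one is
$n$, attained by the term $\deg(ay)$. Thus $X_k$ always has type $(k,n-k)$.

Let $X=X_i$ and $w=t^{i'}-t^i$, so that $X\zeta_w=X_{i'}$ and $\deg w\leq i$. An
independent copy $X'$ of $X$ is obtained by replacing $(a,x,z)$ with
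$(a+\alpha,x+\xi,z+\eta)$, all six variables being independent and uniform in
$R_m$. By \eqref{law},
$$X^{-1}X'=u_0\big(\alpha,\ \xi,\ \eta+x\alpha-(t^m+a)\xi\big).$$
Let $A$ be the event $\max(\deg\alpha,\deg\xi)>i-m$. Its complement has
probability at most
$$\big(q^{i-m+1}/q^m\big)^2=q^{2(1+\eps-j)}\leq q^{2(2-j)}.$$
Fix $(\alpha,\xi)$ such that $A$ holds. If $\deg\alpha>i-m$, we divide $w$ by
$\alpha$:
$$w=x_0\alpha+\eta_0,\qquad\deg x_0\leq i-\deg\alpha<m,\qquad
\deg\eta_0<\deg\alpha<m.$$
The substitution $(x,\eta)\mapsto(x+x_0,\eta+\eta_0)$ preserves the uniform law
on $R_m^2$ and turns $X^{-1}X'$ into $X^{-1}X'\zeta_w$. Otherwise $\deg\xi>i-m$,
and we divide $w$ by $-\xi$ and translate $(a,\eta)$ in the same way. Summing
over these $(\alpha,\xi)$ gives \eqref{invariance}, and Lemma~\ref{square} with
$\delta=q^{2(2-j)}$ gives \eqref{second}. \qed

\begin{thebibliography}{Laf16}

\bibitem[dLdlS]{dlds}
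T.~de~Laat and M.~de~la~Salle.
\newblock Actions of higher rank groups on uniformly convex Banach spaces.
\newblock arXiv:2303.01405.

\bibitem[Haa]{haag}
U.~Haagerup.
\newblock Group $C^*$-algebras without the completely bounded approximation
property.
\newblock Manuscript, 1986; arXiv:1603.00209.

\bibitem[HLS]{hls}
N.~Higson, V.~Lafforgue and G.~Skandalis.
\newblock Counterexamples to the Baum--Connes conjecture.
\newblock {\em Geom. Funct. Anal.} 12 (2002), 330--354.

\bibitem[Laf08]{laf-duke}
V.~Lafforgue.
\newblock Un renforcement de la propri\'et\'e (T).
\newblock {\em Duke Math. J.} 143 (2008), 559--602.

\bibitem[Laf10]{laf-ncg}
V.~Lafforgue.
\newblock Propri\'et\'e (T) renforc\'ee et conjecture de Baum--Connes.
\newblock In {\em Quanta of Maths}, Clay Math. Proc., Amer. Math. Soc., 2010.

\bibitem[Laf16]{laf-jncg}
V.~Lafforgue.
\newblock Un analogue non archim\'edien d'un r\'esultat de Haagerup et lien avec
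la propri\'et\'e (T) renforc\'ee.
\newblock {\em J. Noncommut. Geom.} 10 (2016), 1379--1402.

\bibitem[Laf]{laf-notes}
V.~Lafforgue.
\newblock Strong property (T) and the Baum--Connes conjecture.
\newblock Unpublished notes, cited here after \cite{liao,liao-ap}.

\bibitem[LdlS]{lds}
V.~Lafforgue and M.~de~la~Salle.
\newblock Noncommutative $L^p$-spaces without the completely bounded
approximation property.
\newblock {\em Duke Math. J.} 160 (2011), 71--116.

\bibitem[Lia14]{liao}
B.~Liao.
\newblock About the difficulty to prove the Baum Connes conjecture without
coefficient for a non-cocompact lattice in $Sp_4$ in a local field.
\newblock arXiv:1411.6151.

\bibitem[Lia15]{liao-ap}
B.~Liao.
\newblock Approximation properties for $p$-adic symplectic groups and lattices.
\newblock arXiv:1509.04814.

\bibitem[Opp]{opp}
I.~Oppenheim.
\newblock Banach property (T) for $SL_n(\mathbb Z)$ and its applications.
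\newblock arXiv:2207.04407.

\bibitem[Wey]{weyl}
H.~Weyl.
\newblock \"Uber die Gleichverteilung von Zahlen mod.\ Eins.
\newblock {\em Math. Ann.} 77 (1916), 313--352.

\end{thebibliography}

\end{document}
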